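# Reachability in stochastic timed automata: undecidable with four clocks, decidable with two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic timed automaton is a timed automaton whose delays and edges are all chosen at random. It has been open whether one can decide that such an automaton reaches a target almost surely, or approximate the probability that it does. We show that four clocks suffice to simulate any probabilistic counter machine forever, with arbitrarily small total error. Almost-sure reachability and decisiveness are therefore $\Pi^0_2$-complete, and reachability probabilities admit no nontrivial approximation. The lower bounds also hold without equality guards, and for generalized semi-Markov processes with fixed delays. For two clocks, all three problems are solvable without any fairness or reset assumption. For three clocks, almost-sure reachability is at least as hard as testing polynomial identities between logarithms and zeta values.

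## 1. Introduction

### The model

A *stochastic timed automaton* (STA) [5, 7] has finitely many locations and clocks. An edge has a source, a target, a positive rational weight, a set of clocks to reset, and a guard. Guards are conjunctions of comparisons of single clocks with natural numbers. Location invariants can be absorbed into the guards.

For a state $s$, let $I(s)$ be the set of delays after which some edge is enabled. We use the standard delay laws.

- If $I(s)$ is bounded, the delay is uniform on $I(s)$. This refers to counting measure if $I(s)$ is finite, and to Lebesgue measure otherwise.
- If $I(s)$ is unbounded, the delay is exponential, conditioned on $I(s)$, with a rational rate depending on the location.

After the delay, an enabled edge fires with probability proportional to its weight. A state with $I(s)=\emptyset$ is absorbing. Runs start in a given location with all clocks at zero.

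For a set $B$ of locations, $\mathbf F B$ is the event that $B$ is reached, and $\widetilde B$ is the set of states from which this has probability zero. The automaton is *decisive* for $B$, from its initial state, if it reaches $B\cup\widetilde B$ almost surely [1, 6].

### Previous results

Positivity of $\mathbb P(\mathbf F B)$ is decidable for all STA. Almost-sure model checking is decidable for one clock [5] and for reactive and weak reactive automata [7]. For one-clock and reactive automata, probabilities can also be approximated [6]. These results use the region graph, which already gives wrong answers on a two-clock example [5, 7].

Bouyer, Brihaye, Randour, Rivière and Vandenhove [8] prove decisiveness for stochastic hybrid systems in which every cycle contains a reset of all variables. They also prove undecidability for general stochastic hybrid systems. That proof uses twelve variables, several slopes, and comparisons between variables, so it does not apply to timed automata.

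The general almost-sure model-checking problem is stated as open in [7]. Both qualitative and quantitative reachability are listed as open in [2, Table 1]. Undecidability was known for exact probability thresholds in the presence of a controlling player [2, 9].

For generalized semi-Markov processes (GSMPs), Alur, Courcoubetis and Dill [3] proposed a qualitative model-checking algorithm. Brázdil, Krčál, Křetínský and Řehák [10] showed that it fails with fixed-delay events, and gave positive results for a restricted class.

### New results

**Theorem 1.** Consider any one of the following classes.

- **(A)** STA with four clocks and constants at most 2, in which each delay is uniform on $[0,1]$ or forced by an equality guard.
- **(B)** STA with ten clocks, strict guards only, and continuous uniform delays.
- **(C)** Finite GSMPs with one exponential event, in which all other events have fixed delay 1 and at most four of those are scheduled at once.

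In this class:

1. Deciding $\mathbb P(\mathbf F B)=1$ is $\Pi^0_2$-hard, and so is deciding decisiveness. For STA both problems are $\Pi^0_2$-complete.
2. For every fixed $\varepsilon\in(0,1)$, no algorithm separates $\mathbb P(\mathbf F B)=1$ from $\mathbb P(\mathbf F B)\le\varepsilon$.
3. There is an instance for which $\mathbb P(\mathbf F B)$ is not a computable real number.

STA are special stochastic timed games. So Theorem 1 also settles the multi-clock qualitative problems for $1\frac12$ and $2\frac12$ players left open in [2].

**Theorem 2.** For all STA with at most two clocks, almost-sure reachability and decisiveness are decidable, and $\mathbb P(\mathbf F B)$ can be computed to any prescribed precision.

**Theorem 3.** Let a number $Q$ be given as a rational polynomial in polylogarithm values $\mathrm{Li}_k(-c)$, with $k\ge1$ and $c$ a positive rational. One can compute a three-clock STA such that $\mathbb P(\mathbf F B)=1$ if and only if $Q\le0$.

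Up to rational factors, these values include $\ln2,\ln3,\dots$ and $\zeta(2),\zeta(3),\dots$. Testing $Q=0$ is a case of the equality problem for periods [13], and we know of no algorithm for it. We do not settle decidability for three clocks.

### Idea of the proofs

Clocks cannot do arithmetic, but they can store very short time intervals. A random instant hits an interval of length $e^{-s}$ with probability $e^{-s}$. Racing such rare events multiplies $s$ by a rational constant, with an additive error of order one. The relative error vanishes as $s$ grows, so a computation whose numbers keep growing has summable error probabilities. Racing rare events goes back to Freivalds [11].

With two clocks, only one short interval survives a reset. Its evolution can be analysed by comparing orders of rare transitions, in the spirit of Tsitsiklis [15].

## 2. Three standard facts

**(Z) Zero-one law.** Consider an increasing sequence of stopping times, almost surely all finite on the runs that avoid a target. If at each of them the conditional probability of reaching the target is at least a fixed $p>0$, then the target is reached almost surely. This consequence of Lévy's zero-one law underlies the decisiveness criterion of [8].

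**(R) Regions.** Whether an STA can, with positive probability, fire a given edge in a given clock region depends only on the region of its current state [4, 7]. Hence $\widetilde B$ is a computable union of regions, and reachability with positive probability is a finite graph problem.

**(L) Approximation from below.** The probability of following a finite region path, subject to rational linear constraints on the clock values, is the integral of an explicit nonnegative density over a rational polyhedron. The density is computable and continuous on the interior. So such probabilities, and their effective countable sums, can be effectively approximated from below.

By (R) and (L), almost-sure reachability and decisiveness of STA are in $\Pi^0_2$.

## 3. Computing by comparing random numbers

An *order automaton* has a finite control and finitely many registers, initially $\infty$. At each step it receives a fair bit and an independent sample $\xi$ from a fixed continuous distribution. It sees the bit and which registers are smaller than $\xi$. It then changes control state, and may store $\xi$ in one register or halt. The control can keep track of the order of the registers and can rename them.

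The law of the control sequence does not depend on the sampling distribution. We take that distribution to be exponential with mean 1. Three operations are available.

- $\mathsf{new}(u)$ stores the next sample in $u$.
- $\mathsf{hit}(u)$ tests whether the next sample exceeds $u$. It is true with probability $e^{-u}$.
- $\mathsf{step}(u)$ waits for a sample exceeding $u$ and stores it in $u$.

By memorylessness, $\mathsf{new}(u)$ followed by repeated $\mathsf{step}(u)$ moves $u$ through the points of a rate-one Poisson process.

**Lemma 4 (scaling).** Let $\lambda$ be a positive rational. Using one spare register, and leaving a finite value $v$ unchanged, an order automaton can almost surely produce a value $v'$ such that, for all $d\ge0$,
$$\mathbb P(v'<\lambda v-d)\le e^{-d},\qquad \mathbb P(v'>\lambda v+d)\le e^{-d/2},\qquad \mathbb P(v'>d)\ge e^{-d}.$$
In particular, $\mathbb E v'\le\lambda v+2$.

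*Proof.* Write $\lambda=q/p$. Execute $\mathsf{new}(u)$ and repeat the following trial. Call $\mathsf{hit}(v)$ $q$ times and $\mathsf{hit}(u)$ $p$ times. If all calls on $v$ are true, return $u$. Otherwise, if all calls on $u$ are true, execute $\mathsf{step}(u)$.

Put $\alpha=e^{-pu}$ and $\beta=e^{-qv}$. On reaching a Poisson point $u$, the routine stops there with probability
$$\pi(u)=\frac{\beta}{\alpha+\beta-\alpha\beta}.$$
So $v'$ is the first point of a Poisson process with intensity $\pi$. We have $\pi(u)\le\beta/\alpha\le e^{u-\lambda v}$ for $u\le\lambda v$, and $\pi(u)\ge\frac12$ for $u\ge\lambda v$. Also $\pi\le1$ everywhere. These give the three bounds. ∎

We write $s\leftarrow\lambda v$ for this routine followed by renaming its output $s$. With $w=\lambda v$, call the scaling *accurate* if $|v'-w|\le\sqrt w$. It is inaccurate with probability at most $2e^{-\sqrt w/2}$. If it is accurate and $w\ge4$, then
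$$|\log_2v'-\log_2w|\le2/\sqrt w.\tag{1}$$

We also need a test $\mathsf{low}(s,t)$ that compares $s$ with $\ln t$. It moves the spare register through the Poisson points below $t$, calls $\mathsf{hit}(s)$ at each, and returns true if any call is true. It preserves $s$ and $t$, and
$$\mathbb P(\mathsf{low}(s,t)\text{ is false})=\exp(-te^{-s}).\tag{2}$$

A *probabilistic counter machine* has a finite control and finitely many counters. At each step it tosses a fair coin, sees which counters are zero, changes control state, and increments or decrements at most one counter. Decrementing zero has no effect.

**Proposition 5.** Given such a machine $\mathcal M$, started with zero counters, and a rational $\varepsilon>0$, one can compute a three-register order automaton $\mathcal O$ with the following properties. The coins of $\mathcal M$ form a designated independent sequence of random bits of $\mathcal O$.

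1. For every fixed sequence of these coins, with probability at least $1-\varepsilon$, $\mathcal O$ simulates the entire run of $\mathcal M$ correctly and halts exactly if $\mathcal M$ does.
2. If $\mathcal M$ halts almost surely from every configuration, then $\mathcal O$ halts almost surely.
3. Almost surely, $\mathcal O$ never enters a configuration from which halting has probability zero.

*Proof.*

**Encoding.** Following Minsky [14], assign distinct primes $p_i$ to the counters, and put $D=\prod p_i$. Every positive integer $N$ represents counter values, namely the exponents of the $p_i$ in $N$. Zero tests depend only on $N\bmod D$.

At every step we also multiply $N$ by $2D+1$, which changes no counter. A step therefore replaces $N$ by $aN/b$, where $(a,b)$ comes from a fixed finite set and
$$b\mid D,\qquad b\mid N,\qquad 2\le a/b\le A:=D(2D+1).$$

Put $\kappa=3+\lceil\log_2A\rceil$ and $m=D(2\kappa+10)$. The automaton keeps the control state of $\mathcal M$ and a residue $\rho$ modulo $m$ in its control. It keeps a real number $t$ in a register. We say that $(t,\rho)$ *encodes* $N$ if
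$$N\equiv\rho\pmod m\qquad\text{and}\qquad|\log_2t-N-\log_2N|\le\kappa.$$

**One round.** Each step of $\mathcal M$ is simulated as follows.

0. If $\mathsf{hit}(t)$, halt. Otherwise use $\rho$ and the next coin to choose the step of $\mathcal M$ and its pair $(a,b)$. Halt if $\mathcal M$ halts.
1. Set $s\leftarrow\frac32t$.
2. Repeat $s\leftarrow\frac12s$ until $\mathsf{low}(s,t)$. Let $h$ be the number of repetitions.
3. Choose the integer $\delta\in(-m/2,m/2]$ with $h+\delta\equiv\rho\pmod m$. Set $t\leftarrow2^\delta t$.
4. Repeat $(s\leftarrow2^as;\ t\leftarrow2^{a-b}t)$ until $s>t$. If there were $J$ repetitions, set $\rho:=aJ\bmod m$.

Only the residues of $h$ and $J$ are stored. A finite control, the registers $s,t$, and one spare register suffice.

**Claim.** There is a computable $y_0\ge12$ with the following property. If a round starts with $y=\log_2t\ge y_0$, then with probability at least $1-1/y$ it is *successful*. This means that $\mathsf{hit}(t)$ in step 0 is false and, unless $\mathcal M$ halts:

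- the final pair $(t',\rho')$ encodes $an/b$ for some positive integer $n\equiv\rho\pmod m$;
- $n=N$ if the initial pair encodes $N$;
- $\log_2t'\ge3y/2$.

*Proof of the claim.* All asymptotics are for $y\to\infty$, with constants computable from $\mathcal M$. Put $\gamma=\log_2(3/2)\approx0.585$.

Call a use of $\mathsf{low}$ accurate unless it returns true with $s\ge y$, or false with $s\le y/2$. By (2), these errors have probability at most $(2/e)^y$ and $\exp(-(2/\sqrt e)^y)$ respectively.

Suppose all calls are accurate. Step 2 only halves values above $y/2$, and it ends after $O(y)$ repetitions with a value $s_*\in[y/5,y]$. The errors (1) are dominated by a geometric series with sum $O(y^{-1/2})$. Hence
$$\log_2s_*=y+\gamma-h+o(1).$$
Since $\gamma+\log_25<3$, it follows that
$$0\le h-(y-\log_2y)\le3.\tag{3}$$

Put $n=h+\delta$. Then $n\sim y$ and $n\equiv\rho\pmod m$, so $b\mid n$. If $(t,\rho)$ encodes $N$, then $|y-\log_2y-N|\le\kappa+1$. By (3), $|h-N|\le\kappa+4<m/2$, and so $n=N$.

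In step 4 both registers grow geometrically, so the errors (1) again sum to $o(1)$. After $j$ repetitions,
$$\log_2(t/s)=n-jb-\gamma+o(1).$$
Since $0<\gamma<1$, the loop stops exactly at $J=n/b$. With $n'=an/b$, we obtain $\rho'\equiv n'$ and
$$\log_2t'-n'-\log_2n'=\log_2\frac{2s_*}{3n'}+o(1).$$
Here $2n\le n'\le An$ and $y/5\le s_*\le y$. For large $y$, the right side lies in $[-\log_2(8A),0]\subseteq[-\kappa,\kappa]$. So $(t',\rho')$ encodes $n'$, and $\log_2t'\ge3y/2$.

Up to the first inaccurate call there are $O(y)$ calls, and every scaling has $w\ge y/4$. Including step 0, the failure probability is $O(ye^{-\sqrt y/4})$. This is at most $1/y$ for large $y$, which proves the claim.

Summing a geometric series, a run started at $y\ge y_0$ has only successful rounds with probability at least $1-3/y$.

**Every round terminates almost surely.** This holds from all finite positive register values. In step 2, the bound $\mathbb Es'\le s/2+2$ and Markov's inequality give $s\le10$ with probability at least $\frac12$ after enough halvings. By (2), the probability of leaving the loop is therefore bounded below, independently of $s$.

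In step 4, one repetition makes both registers exceed a given constant $S$ with probability at least $e^{-2S}$. If $S$ is large, all later scalings in the loop are then accurate with probability at least $\frac12$, in which case the loop ends. Now apply (Z) to each loop.

**Conclusion.** Choose a large power $N_0$ of $2D+1$. Initialize $\rho=N_0\bmod m$, and let $t$ be the $(N_02^{N_0})$-th Poisson point, counted in the finite control. By Chebyshev's inequality, $(t,\rho)$ encodes $N_0$ with probability at least $1-4/(N_02^{N_0})$. For $N_0$ large enough, the claim gives property 1.

For property 2, consider the start of any round, whatever errors have occurred. If $y<y_0$, step 0 halts with probability at least $\exp(-2^{y_0})$. If $y\ge y_0$, one successful round halts or produces the encoding of *some* configuration of $\mathcal M$. From there, for each fixed sequence of future coins, the simulation is correct with probability at least $3/4$. The halting probability is thus uniformly bounded below, and (Z) applies.

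Property 3 holds because a run that does not halt almost surely begins infinitely many rounds, and step 0 always halts with positive probability. ∎

## 4. Proof of Theorem 1

We first implement order automata exactly in each class, with $B$ representing halting.

### Class (A)

Take samples uniform on $[0,1]$, with the value 1 playing the role of $\infty$. Use one clock $z$, and one clock $x_i$ for each register $v_i$. A simulated step lasts two time units and begins with $z=0$ and $x_i=1-v_i$.

The first location has edges guarded by $z\le1$ together with, for every $i$, either $x_i\le1$ or $x_i>1$. There are two edges of equal weight for each combination, which provides the fair bit. The delay $\xi$ is uniform on $[0,1]$, and $x_i>1$ holds exactly when $\xi>v_i$. The edge resets $x_i$ if $\xi$ is to be stored in register $i$.

Next, treat the registers in increasing order of their new values. For register $i$, wait for $x_i=2$, or for $x_i=1$ if it was just overwritten, and reset $x_i$. This happens at $z=1+v_i$. Finally, wait for $z=2$ and reset $z$. Again $x_i=1-v_i$.

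Thus $k$ registers need $k+1$ clocks. No blocked state is reached. To exclude blocked states altogether, as in [7], give each location its deadline as an invariant, and redirect to $B$ any firing that would violate the next invariant.

### Class (B)

Without equality guards a clock cannot be refreshed at an exact instant. We represent a real number by nested intervals instead.

There are five slots $i=0,\dots,4$, with clocks $x_i,y_i$. The *window* of a slot is the interval between the latest reset of $x_i$ and the following reset of $y_i$. A cycle treats the slots in order, applying one of two operations to each.

- *Create:* fire with guard $5i<x_0<5i+1$ and reset $x_i$. Then fire with guard $x_i<1$ and reset $y_i$.
- *Refine:* fire with guard $x_i>25\wedge y_i<25$ and reset $x_i$. Then fire with guard $y_i<25$ and reset $y_i$.

All slots are created in cycle 0. Afterwards slot 0 is only refined. By induction, in cycle $n$ the window of slot 0 lies in $25n+(0,2)$, and that of slot $i$ lies in $25n+(5i,5i+4)$. The operations therefore never interfere, and all clocks stay below 30.

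Refinement replaces $(l,r)$ by $(l',r')$, with $l'$ uniform on $(l+25,r+25)$ and $r'$ uniform on $(l',r+25)$. Modulo 1, successive refinements shrink almost surely to a point, which we call the *phase*.

For the analysis, draw at each creation the uniform variables for all its possible future refinements. Modulo 1, the new phase is the uniform variable determining the first firing time, plus a quantity independent of that variable. So it is uniform on $\mathbb R/\mathbb Z$ and independent of everything drawn earlier. Measured from the phase of slot 0, the created phases are independent uniform samples.

Split each guard by adding constraints $j<x<j+1$ on all clocks. This removes only finitely many delays. The control can now track the clock region, and hence the cyclic order of the ten endpoints modulo 1.

Three of the slots $1,\dots,4$ hold the registers. To read a sample, create a window in the remaining one, and refine all windows until they are pairwise disjoint modulo 1. This happens almost surely. The control detects it and reads off the order of the phases. Storing the sample is a renaming of slots. Unwritten registers are marked as $\infty$ in the control, and duplicated edges supply the fair bits. Blocked states are reached with probability zero.

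### Class (C)

In a GSMP [10], each control state schedules a set of events. When an event occurs, the next control state is drawn from a fixed distribution depending on that event and the current state. Other events that remain scheduled keep their deadlines. The event that occurred, and any newly scheduled events, start afresh.

One fixed-delay event ticks at every integer time, and the exponential event is always scheduled. In each period containing an exponential arrival, the first arrival is the sample. Its offsets within these periods are independent and have a common continuous law.

A register is a fixed-delay event that is rescheduled whenever it occurs, so it keeps its offset. The control remembers which registers have occurred since the last tick, and so compares them with the sample. To store the sample, it cancels the register's event and schedules a twin event in its place. Unwritten registers are not scheduled. The random choice of the next state supplies the fair bit.

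### The reductions

Let $\mathcal D$ be a deterministic counter machine with one input. As in the reduction for probabilistic programs [12], let $\mathcal M$ first choose an input $n\ge0$ with probability $2^{-n-1}$, by incrementing a counter until a coin shows tails. It then repeats the following loop.

1. Clear the work counters, a timer, and an auxiliary counter used for copying.
2. Increment a budget counter. Copy the budget to the timer, and $n$ to the input counter.
3. Run $\mathcal D$ from its initial control state, decrementing the timer at each step. Halt if $\mathcal D$ halts, and return to 1 if the timer expires.

Each inner loop runs down a counter. So from any configuration, $\mathcal M$ almost surely halts or reaches line 1. From line 1, it halts exactly if $\mathcal D$ halts on the current $n$.

Apply Proposition 5 and one of the implementations above. If $\mathcal D$ halts on all inputs, then $\mathbb P(\mathbf F B)=1$ by property 2. Otherwise $\mathbb P(\mathbf F B)<1$ by property 1. Totality is $\Pi^0_2$-complete. By property 3, decisiveness is here equivalent to $\mathbb P(\mathbf F B)=1$. This proves part 1.

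For part 2, let $\mathcal D$ ignore its input, and apply Proposition 5 with a rational error bound at most $\varepsilon$. The probability is 1 if $\mathcal D$ halts, and at most $\varepsilon$ otherwise.

For part 3, take $\varepsilon=1/3$ and a machine $\mathcal D$ with undecidable domain. Write $\mathbb P(\mathbf F B)=\sum_n2^{-n-1}p_n$, where $p_n$ is the halting probability given that the coins select $n$. The $p_n$ are uniformly approximable from below. If their weighted sum were computable, subtracting the other terms would approximate each $p_n$ from above as well. But $p_n\ge2/3$ on the domain of $\mathcal D$ and $p_n\le1/3$ off it, so the domain would be decidable. ∎

## 5. Proof of Theorem 3

By the construction for class (A), it suffices to build an order automaton with two registers $s,u$.

After $\mathsf{new}(u)$ and $k-1$ steps, $e^{-u}$ is a product $U_1\cdots U_k$ of independent uniform variables. Now repeat the following: return success with probability $1/(1+c)$, and otherwise return failure if $\mathsf{hit}(u)$. A finite control obtains rational probabilities from fair bits by rejection. The success probability is
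$$\mathbb E\frac1{1+cU_1\cdots U_k}=-\frac{\mathrm{Li}_k(-c)}c.$$
The identity follows by expanding the geometric series for $c<1$, and by analytic continuation for all $c>0$.

Rewrite $Q$ as a rational polynomial in these probabilities. We may assume this polynomial is not formally zero. Choose a monomial with probability proportional to the absolute value of its coefficient, and run independent trials for its factors. If all succeed, output the sign of the coefficient. Otherwise output a fair sign. Using only $u$, this produces $\sigma\in\{-1,1\}$ whose mean is a positive multiple of $Q$.

The automaton executes $\mathsf{new}(s)$ and then repeats: halt if $\mathsf{hit}(s)$; draw $\sigma$; set $s\leftarrow2^\sigma s$. Let $s_j$ be the successive values when the halting test is ignored.

Suppose $Q\le0$. The function $W(s)=\sqrt{\ln(s+e)}$ is increasing and concave. By Lemma 4 and Jensen's inequality,
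$$\mathbb EW(s')\le\tfrac12W(2s+2)+\tfrac12W(s/2+2)=W(s)-\Theta\big((\ln s)^{-3/2}\big)$$
as $s\to\infty$. So $W(s_j)$ is a nonnegative supermartingale while $s_j$ exceeds a constant, and $s_j\to\infty$ has probability zero. Hence $\sum e^{-s_j}=\infty$ almost surely, and the automaton halts almost surely.

Suppose $Q>0$. By the law of large numbers, there is $\eta>0$ such that, with positive probability, $\sigma_1+\dots+\sigma_j\ge\eta j-1/\eta$ for all $j$. Fix such a sequence and suppose $s_0$ is large, which has positive probability. While the scalings are accurate, induction using (1) keeps $s_j$ within a factor 2 of $s_02^{\sigma_1+\dots+\sigma_j}$. The probabilities of an inaccurate scaling or a true halting test then sum to less than $\frac12$. So the automaton runs forever with positive probability. ∎

## 6. Proof of Theorem 2

Fix a two-clock STA whose constants are at most $K\ge1$, and identify all clock values above $K$. Put $T=B\cup\widetilde B$ and stop runs at $T$. Every state reaches $T$ with positive probability. We may assume the initial state is outside $T$.

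In this section, $c$ and $C$ are positive constants computable from the automaton, which may change from line to line. We write $f\asymp f'$ if $cf'\le f\le Cf'$ for all $g$ below a computable threshold. Throughout, $L=\ln(1/g)$.

### 6.1 From one reset to the next

A *checkpoint* is the initial state, or a state outside $T$ just after a reset. It is *rigid* if each clock is an integer or exceeds $K$. There are finitely many rigid checkpoints.

At any other checkpoint, one clock is zero and the other lies in some interval $(j,j+1)$ with $j<K$. Write its value as $j+g$ or as $j+1-g$. A *type* $\tau$ records the location, the zero clock, $j$, and which expression is used. Each non-rigid checkpoint thus has two names $(\tau,g)$, one of which has $g\le\frac12$.

Starting from $(\tau,g)$, the instants in $[0,K]$ at which a clock is an integer cut time into finitely many *cells*. These are points, *short* open intervals of length $g$, *long* open intervals of length $1-g$, and $(K,\infty)$. Until the next reset, the region is constant on each cell. A firing in a bounded open cell is *central* if it falls in the middle third of what remains of that cell.

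Following a fixed region path to $T$ with central firings shrinks the relevant interval lengths by at most a factor 3 per step. This gives:

**(W)** For each $\eta>0$, the probability of reaching $T$ is bounded below by a positive constant on the checkpoints that are rigid or have $g\in[\eta,1-\eta]$.

An edge is *closing* in a cell if firing it there resets a clock or enters $T$. From any checkpoint, a closing edge fires almost surely. Indeed, $T$ is always reachable. So for a fixed checkpoint, the probability of closing or leaving the current cell within a bounded number of steps is bounded below, uniformly in the position in that cell.

The *outcome* from $(\tau,g)$ is the first closing edge together with its cell. There are three kinds.

- It is *escaping* if it enters $T$ or a rigid checkpoint, or if its cell is long.
- Otherwise it is *neutral* if its cell is a point. The next checkpoint is then $(\tau',g)$.
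- Otherwise it is *contracting*, and its cell is short. The next checkpoint is $(\tau',gV)$, where $gV$ is the distance from the firing time to a specified end of the cell.

In the last two cases, $\tau$ and the outcome determine $\tau'$.

**Lemma 6.** For each type, each outcome has probability identically zero or $\asymp g^\alpha L^k$, with computable algebraic $\alpha$ and integer $k$. Moreover, for small $g$:

(a) given a contracting outcome, $\mathbb P(V\le1-c)\ge c$ and $\mathbb E\ln(1/V)\le C$;

(b) given an escaping outcome, $T$ is eventually reached with probability at least $c$.

*Proof.* Classify runs by their *itinerary*: the cells in which they fire edges, and the locations in which they draw the delays entering those cells. There are finitely many itineraries.

Given that a delay drawn in a location leaves the current cell, the law of the firing time does not depend on the position in that cell. Each later cell has conditional probability $0$, $\asymp1$ or $\asymp g$. Within a bounded open cell, the conditional density is within constant factors of uniform.

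The probability of an itinerary and outcome is therefore a product of such factors and of *exit probabilities*. An exit probability is the probability that a run, having entered a cell from a given location, fires a given closing edge there or leaves from a given location. Given the itinerary, the behaviours in different cells are independent. It suffices to study one cell.

In a point cell, and in $(K,\infty)$, the run is a finite Markov chain independent of $g$. Exit probabilities there are constants.

In a bounded open cell, let $r$ be the remaining length. Locations are of three kinds.

- An *inactive* location has no edge enabled in the cell, so its delay leaves the cell.
- A *fast* location has an edge enabled in the cell and an edge enabled in a later long or unbounded cell. Its delay stays in the cell with probability $\asymp r$ and leaves with probability at least $c$.
- Every other location is *slow*. Its delay stays with probability $r/(r+mg)$, where $m\ge0$ counts the later short cells in which it has an enabled edge.

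A stay multiplies $r$ by a factor in $(0,1)$. This factor is uniform at slow locations, and has density between $c$ and $C$ at fast ones. The edge is then chosen with probabilities independent of $r$ and $g$.

*Short cells.* For a possible exit, let $j$ be the least number of stays from fast locations on an edge path leading to it. Following such a path centrally has probability at least $cg^j$, and gives $V\le1-c$ if the exit is contracting. Conversely, the run must stay at its first $j$ visits to fast locations, which has probability at most $(Cg)^j$. So the exit probability is $\asymp g^j$.

For the expectation in (a), fix a path $\pi$ of $n$ firings ending in the closing edge. Let $w(\pi)$ be the product of its edge probabilities, and let $U_1,\dots,U_n$ be the factors multiplying $r$. Either $V=\prod U_i$, or $V=1-\prod U_i\ge1-U_1$. Bounding $j$ of the stay probabilities by $Cg$ and the rest by 1 gives
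$$\mathbb E[\ln(1/V);\pi]\le Cn\,w(\pi)\,g^j.$$
The sum of $n\,w(\pi)$ over these paths is finite, since it is the expected absorption time of a finite Markov chain, restricted to one absorption event. This proves (a).

*Long cells.* Suppose a possible exit is a closing edge, or a departure from an inactive or fast location. A central path realizes it with probability at least $c$. If it is closing, its firing time is then at distance at least $c$ from both ends of the cell. Together with (W), this proves (b).

It remains to treat departure from a slow location $\ell'$ with $m\ge1$. A *stretch* is a maximal sequence of consecutive visits to slow locations within the cell. Let $S$ be the set of locations at which a stretch can begin. Let $P$ be the substochastic matrix of non-closing edges between slow locations, and put
$$H(x)=\sum_{\ell\in S}e^{xP}(\ell,\ell').$$
If $H\equiv0$, the exit is impossible. Assume otherwise.

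Let $\rho$ be the largest spectral radius of a strongly connected component of $P$ on a path from $S$ to $\ell'$. Let $k+1$ be the largest number of components of radius $\rho$ on one such path. By Perron–Frobenius, the exponential of a diagonal block of radius $\rho'$ has entries of order $e^{\rho'x}$ for $x\ge1$. The entries of $e^{xP}$ are nonnegative combinations of convolutions of these block entries, along chains of components. Hence
$$cx^ke^{\rho x}\le H(x)\le Cx^ke^{\rho x}\qquad(x\ge1).\tag{4}$$

Consider the expected number of stretches beginning at $\ell\in S$, as a measure in $r$. Its density is at most $C$, because the entry firing and each firing from a fast location have bounded density, and the expected number of fast visits is bounded. Its density is at least $c$ on $(0,c)$, by following a central path up to the firing that begins the stretch.

Let $\Phi(g)$ be the sum, over $\ell\in S$, of the probability that a stretch begun at $\ell$ with $r$ uniform on $(0,1)$ ends in departure from $\ell'$. A stretch depends only on $r/g$. So the exit probability lies between $c\,\Phi(g/c)$ and $C\,\Phi(g)$.

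Use the *level* $x=\ln(1/r)$. Ignoring departures, the successive levels form a rate-one Poisson process. The density of visits to $\ell'$ at level $x$ is therefore at most
$$\sum_{\ell\in S}\sum_{n\ge0}P^n(\ell,\ell')\,e^{-x}\frac{x^n}{n!}=e^{-x}H(x).$$
Let $M$ bound all the numbers $m$. A visit at an earlier level $v$ causes no departure with probability at least $1/(1+Me^{v-L})$. For $x\le L$,
$$\int_0^x\frac{dv}{1+Me^{v-L}}\ge x-M.$$
Integrating over the $n$ ordered earlier levels thus gives at least $(x-M)^n/n!$ in place of $x^n/n!$. So for $M\le x\le L$, the density is at least $e^{-x}H(x-M)$.

A visit to $\ell'$ at level $x\le L$ causes departure with probability $\asymp e^{x-L}$. By (4), these visits contribute $\asymp g\int_0^LH$ to $\Phi(g)$.

For later departures, consider the first visit above level $L$. It occurs at a given location $\ell''$ with probability at most $g\sum_{\ell\in S}e^{LP}(\ell,\ell'')$. If $\ell'$ is reachable from $\ell''$ in $P$, then $e^P(\ell'',\ell')>0$, and this probability is at most $CgH(L+1)\le Cg\int_0^LH$. Therefore
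$$\Phi(g)\asymp g\int_0^LH(x)\,dx\asymp\begin{cases}g^{1-\rho}L^k,&\rho>0,\\ gL^{k+1},&\rho=0.\end{cases}$$

Finally, the orders $g^\alpha L^k$ with algebraic $\alpha$ are effectively closed under sums, products and quotients. ∎

### 6.2 A finite graph

A *jump* follows the run through neutral outcomes, up to and including the first non-neutral one. For fixed $g$, the neutral outcomes form a finite Markov chain on types, which is left almost surely because $T$ is reachable. A jump either escapes, written $\dagger$, or contracts to some type $\tau'$.

Compute the jump probabilities by state elimination, writing each denominator $1-p_{ii}$ as the sum of the other outgoing probabilities. This uses no subtraction. So each jump probability is again zero or $\asymp g^\alpha L^k$, with computable exponents. Statements (a) and (b) of Lemma 6 remain true given the result of a jump, because the conditional laws are mixtures of those in the lemma.

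Call a jump *major* if its probability is $\asymp1$, and *minor* if it is $\asymp1/L$. Since probabilities are bounded and $k$ is an integer, every other jump has probability $O(L^{-2})$.

Let $G_0$ be the graph of major jumps on the types and $\dagger$. Every type has an outgoing edge in $G_0$. A type is *stable* if it belongs to a bottom strongly connected component of $G_0$.

Let $G$ consist of $G_0$ and the minor jumps out of stable types. A type is *trapping* if $\dagger$ is not reachable from it in $G$. The set of trapping types is computable.

**Lemma 7.** From $(\tau,g)$ with $g$ small, the probability of ever escaping is at least $c$ if $\tau$ is not trapping, and at most $C/L$ if $\tau$ is trapping.

*Proof.* Let $L_n$ be the value of $L$ after $n$ contracting jumps. It is increasing. By Lemma 6(a), each increment has conditional mean at most $C$, and is at least $c$ with conditional probability at least $c$.

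By Fatou's lemma, $\liminf L_n/n<\infty$ on almost every run without escape. Since $L_n$ is monotone, $\sum1/L_n=\infty$ on those runs. Also, the expected number of $L_n$ in any unit interval is at most $C$, so
$$\mathbb E\sum_nL_n^{-2}\le C/L,\tag{5}$$
where the sum stops at the first escape.

*Non-trapping types.* We follow a simple path in $G$ to $\dagger$. A major edge is followed with probability at least $c$. For a minor edge $e$ out of a bottom component $\Gamma$, we show that $e$ is the next non-major jump with probability at least $c$.

Divide the jumps into blocks of $|\Gamma|$. Consider a block starting in $\Gamma$ with value $L_n$. The probability that it contains a non-major jump is at most $C/L_n$. The probability that its first non-major jump is $e$ is at least $c/L_n$. To see this, walk to the source of $e$ by major jumps, keep their increments bounded using Markov's inequality, and then take $e$.

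Since $\sum1/L_n$ diverges, also along the block starts, the conditional Borel–Cantelli lemma shows that a non-major jump occurs almost surely. Summing the two bounds over blocks shows that the first one is $e$ with probability at least $c/C$.

*Trapping types.* An escape requires a jump outside $G$. From a stable type, such a jump has probability at most $C/L_n^2$. From an unstable type, it has probability at most $C/L_n$.

An excursion through unstable types has expected length at most $C$, because major jumps lead to a stable type or to $\dagger$. An excursion starting at jump $n$ therefore contains a jump outside $G$ with probability at most $C/L_n$.

Apart from a possible initial excursion, each excursion begins with a non-major jump from a stable type, which itself has probability at most $C/L_n$. The total probability of a jump outside $G$ is thus at most
$$C/L+C\,\mathbb E\sum_nL_n^{-2}.$$
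By (5), this is at most $C/L$. ∎

### 6.3 The algorithms

For a small rational $\eta>0$, let $R_\eta$ consist of $\widetilde B$ and the checkpoints $(\tau,g)$ with $\tau$ trapping and $g<\eta$. By (W), Lemma 6(b) and Lemma 7, the probability of reaching $B\cup R_\eta$ is bounded below over all checkpoints. By (Z),
$$\mathbb P(\mathbf F(B\cup R_\eta))=1.\tag{6}$$

**Approximation.** Given $\varepsilon>0$, choose $\eta$ with $C/\ln(1/\eta)\le\varepsilon$, where $C$ comes from Lemma 7. Let $p$ be the probability of reaching $B$ before $R_\eta$. Then
$$p\le\mathbb P(\mathbf F B)\le p+\varepsilon.$$
By (6), $1-p$ is the probability of reaching $R_\eta$ before $B$. By (L), both $p$ and $1-p$ can be approximated from below, so $p$ can be computed to any precision.

**Decisiveness.** The automaton is decisive if and only if no region belonging to a trapping type is reached as a checkpoint with positive probability. This condition is decidable by (R).

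If no such region is reached, (6) gives decisiveness. Conversely, suppose one is reached. From each of its checkpoints $(\tau,g)$, the outcomes realizing major jumps have positive probability, by (R). Major jumps preserve the trapping types, and central firings shrink $g$ by a fixed factor at each jump. So, with positive probability, the run reaches a trapping type with $g$ as small as we wish. By Lemma 7, it then avoids $T$ forever with positive probability.

**Almost-sure reachability.** We have $\mathbb P(\mathbf F B)=1$ if and only if the automaton is decisive and $\widetilde B$ is reached before $B$ with probability zero. Both conditions are decidable. ∎
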